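\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lens}{\mathfrak{L}}
\newcommand{\SVect}{\mathsf{SVect}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lyu}{Lyu}

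\title[Symplectic fermion invariants]{A short computation of the symplectic fermion\\ link and lens space invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Gainutdinov and Runkel showed that a modified trace on an intermediate tensor ideal of the symplectic fermion category separates a continuum of indecomposable modules with equal composition factors. They also evaluated the associated three-manifold invariants on lens spaces, for three choices of ideal. We give a short proof of these results. The link invariants are read off from linking numbers. The lens space invariants are traces of one central element, which we find in closed form by following a vector in $\mathbb{Z}^2$ through the continued fraction. As by-products we prove their interpolated torus knot formulas and their conjecture that Lyubashenko's invariant is $|H_1(M)|^N$ if $H_1(M)$ is finite and zero otherwise.
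\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Three-manifold invariants built from non-semisimple algebra go back to Hennings \cite{He} and Lyubashenko \cite{Ly2}. They often vanish, since projective objects have categorical trace zero. The modified traces of Geer, Kujawa, Patureau-Mirand and Turaev \cite{GPT,GKP} avoid this loss, and in \cite{DGGPR} the two ideas were combined into invariants which depend on a tensor ideal with a modified trace. Berger, Gainutdinov and Runkel \cite{BGR} worked out this dependence for symplectic fermions.

Their main result has a part on links and a part on lens spaces. We state these as Theorems~\ref{thm:link} and~\ref{thm:lens}, the second in a more explicit form than in \cite{BGR}. The aim of this note is to give a simpler proof of both.

\subsection{The example}

Fix $N\ge1$ and $\beta\in\C$ with $\beta^4=(-1)^N$. The ribbon quasi-Hopf algebra $\Q$ of \cite{FGR2} has generators $\K$ and $\f_1^\pm,\dots,\f_N^\pm$. With the central idempotents $e_0=\frac12(1+\K^2)$ and $e_1=\frac12(1-\K^2)$, the relations are
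\[
\K^4=1\ ,\quad \{\K,\f_j^\pm\}=0\ ,\quad \{\f_j^\pm,\f_k^\pm\}=0\ ,\quad \{\f_j^+,\f_k^-\}=\delta_{jk}e_1\ .
\]
The category of $\Q$-modules splits accordingly as $\cat=\cat_0\oplus\cat_1$. We have $e_0\Q=\G\oplus\K\G$, where $\G$ is the Grassmann algebra on the $e_0\f_j^\pm$. Its simple modules $X_0^\pm$ are one-dimensional, with $\K=\pm1$ and projective covers $P_0^\pm$. The algebra $e_1\Q$ is semisimple, with two simple modules $X_1^\pm$ and corresponding central idempotents $e_1^\pm$. We put
\[
w_j=2e_0\f_j^+\f_j^-\ ,\qquad \Omega=w_1\cdots w_N\ .
\]

Three ideals with modified trace will appear: $\cat$ with the categorical trace $\tr$, the projective ideal with its trace $\mt^{\mathrm{pr}}$, and for $N=2$ an ideal $\I$ with a pullback trace $\mt^\I$. The ideal $\I$ consists of the modules which are projective over the subalgebra $A=\langle\K,\f_1^\pm\rangle$.

Let $P=A(1+\K)e_0$ be the four-dimensional projective cover of the trivial $A$-module. For a complex matrix $\mu=\left(\begin{smallmatrix}a^-&a^+\\ b^-&b^+\end{smallmatrix}\right)$, the rule
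\begin{equation}\label{eq:Pmu}
\f_2^\pm=a^\pm\f_1^-+b^\pm\f_1^+
\end{equation}
respects the relations of $\Q$ on $P$, and so defines a module $P_\mu\in\I$.

\subsection{Link invariants}

Write $F'_\mt$ for the link invariant defined by a modified trace $\mt$, and $\dim$ for the categorical dimension.

\begin{theorem}\label{thm:link}
Let $N=2$. The modules $P_\mu$ are indecomposable and pairwise non-isomorphic, and all have composition factors $X_0^+,X_0^+,X_0^-,X_0^-$. Let $L$ be a framed link in which one component has framing $r$ and colour $P_\mu$, and the others have arbitrary colours $U_1,\dots,U_k$. Then
\[
F'_{\mt^\I}(L)=2r\,(1+\det\mu)\prod_{a=1}^k\dim U_a\ .
\]
In particular, the $1$-framed unknot separates the modules $P_{\operatorname{diag}(\lambda,1)}$, $\lambda\in\C$.
\end{theorem}

This includes the unknots, Hopf links and torus knots treated in \cite[Table~1]{BGR}.

\subsection{Lens space invariants}

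Let $p,q$ be coprime positive integers. As in \cite{BGR}, choose a continued fraction $p/q=[a_n;\dots,a_1]$ in which all
\[
[a_i;\dots,a_1]=a_i-1/[a_{i-1};\dots,a_1]
\]
are positive. The lens space $\Lens(p,q)$ is the result of surgery on a chain of unknots with framings $a_1,\dots,a_n$. For a module $X$ and an element $z$ of the centre $Z$ of $\Q$, let $\Lens(z,X)$ be this manifold together with a $0$-framed meridian of the last unknot, coloured by $X$ and carrying a coupon $z$. Its invariant is denoted by $L'_\mt(\Lens(z,X))$. Set
\[
p_{-1}=0\ ,\quad p_0=1\ ,\quad p_i=a_ip_{i-1}-p_{i-2}\ ,\qquad m=2n-\sum_{i\,:\,p_{i-1}\text{ odd}}a_i\ .
\]

The answer involves two families of central elements. The first is
\[
\Gamma(x,y)=\prod_{j=1}^N(xe_0+yw_j)\ .
\]
The second, $u(x,y)$, is defined for integers $x,y$ that are not both even, and depends only on their parities:
\[
u(0,1)=\beta^2\K\Omega\ ,\qquad u(1,0)=e_1\ ,\qquad u(1,1)=e_1^+-e_1^-\ .
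\]

\begin{theorem}\label{thm:lens}
For every tensor ideal with modified trace $\mt$, every $X$ in the ideal and every $z\in Z$,
\begin{equation}\label{eq:zeta}
L'_\mt(\Lens(z,X))=\mt_X(z\,\zeta)\ ,\qquad\text{where}\quad \zeta=\Gamma(p,-q)+\beta^m u(p,q)\ .
\end{equation}
For the three traces this gives the following values.
\begin{enumerate}
\item Lyubashenko's invariant is $\Lyu(\Lens(p,q))=p^N$.
\item Let $z_s=e_0\prod_j(\f_j^+\f_j^-)^{s_j}$ for $s\in\{0,1\}^N$, and $|s|=\sum_js_j$. Let $c=\beta^m$ if $p$ is even and $c=0$ otherwise. Then
\begin{align*}
L'_{\mt^{\mathrm{pr}}}(\Lens(z_s,P_0^\pm))&=\pm(-1)^{|s|}\beta^2\,2^{-|s|-1}p^{|s|}q^{N-|s|}+\tfrac12c\,\delta_{s,0}\ ,\\
L'_{\mt^{\mathrm{pr}}}(\Lens(\beta^2\K\Omega,P_0^\pm))&=\tfrac12p^N\ ,\\
L'_{\mt^{\mathrm{pr}}}(\Lens(1,X_1^\pm))&=2^{-N-1}\beta^m\cdot
\begin{cases}0&p\text{ even},\\ \pm1&q\text{ even},\\ 1&p,q\text{ odd}.\end{cases}
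\end{align*}
\item Let $N=2$ and $(\alpha_{jl})=e_0\left(\begin{smallmatrix}\f_1^+\f_2^-&\f_1^+\f_2^+\\ -\f_1^-\f_2^-&-\f_1^-\f_2^+\end{smallmatrix}\right)$. On a basis of $Z$, the values of $L'_{\mt^\I}(\Lens(z,P_\mu))$ are
\[
\begin{array}{c|ccccc}
z&e_0&\alpha_{jl}&e_0\f_1^+\f_1^-&e_0\f_2^+\f_2^-&\Omega,\ \K\Omega,\ e_1^\pm\\ \hline
L'&-2pq(1+\det\mu)&p^2\mu_{jl}&p^2&p^2\det\mu&0
\end{array}
\]
In particular, these invariants determine $\mu$.
\end{enumerate}
\end{theorem}

These are the invariants of \cite[Sec.\,3.4, 7.3--7.5]{BGR}, with the recursion given there solved; see Remark~\ref{rem:compare}.

\subsection{Method and earlier work}

The proof in \cite{BGR} imports the matrices of the $SL(2,\mathbb{Z})$-action on $Z$ from \cite{FGR2}. It then treats the last clasp of the chain by a separate computation with the coassociator and the monodromy in both sectors, and it uses product identities for continued fractions. For links it solves the cointegral equation of $A$ and multiplies out powers of the $R$-matrix. Three observations let us drop all of these steps.
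\begin{itemize}
\item In $\cat_0$ the operators attached to crossings commute, so only linking numbers matter.
\item The two values of $\mt^\I$ which are not fixed by normalisation vanish by the partial trace property.
\item Every clasp of the chain is the same operator $\cS$. This operator and the twist move both $\Gamma(x,y)$ and $u(x,y)$ as $SL(2,\mathbb{Z})$ moves $(x,y)$. Only two values of $\cS$ have to be computed, and neither involves the coassociator or a Clifford product. The modular relations supply the rest.
\end{itemize}

Several ingredients are known. Evaluating a chain by alternating $\cS$ with twists is due to Lyubashenko \cite{Ly2} in this setting, and is also the starting point of \cite{BGR}. The spans of the $\Gamma$'s and of the $u$'s appear as subrepresentations of $Z$ in \cite{FGR2}; for the latter see also \cite{CKWZ}. The description of $\cat_0$ by super-vector spaces is that of \cite{DR}. Sliding operators along strands is the usual universal invariant method, and Kerler \cite{Ke} related the Hennings theory of $\mathbb{Z}/2\ltimes\bigwedge\mathbb{R}^2$ to homology. The determinant in Section~\ref{sec:all} is a Berezin integral, like the one in \cite[Prop.\,3.2]{BGRT}.

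Section~\ref{sec:input} lists the input and evaluates the pullback trace. Sections~\ref{sec:links} and~\ref{sec:lens} prove the two theorems. Section~\ref{sec:further} contains by-products and is not needed for them. No result of \cite{BGR} is used. Its general statements about arbitrary ribbon categories are not our subject here.

\medskip\noindent\textbf{Conventions.} We work over $\C$ and modules are finite-dimensional. Manifolds are closed, connected and oriented. Central elements are identified with natural endomorphisms of the identity functor.

\section{Symplectic fermions and their modified traces}\label{sec:input}

This section recalls the definition of the invariants and the data of $\Q$. Only Lemma~\ref{lem:trace} needs a proof.

\subsection{The invariants}\label{sec:invariants}

A tensor ideal is a full subcategory closed under direct summands and under tensor products with arbitrary objects. A modified trace on it is a cyclic family of linear forms $\mt_X$ on $\End(X)$ such that $\mt_{X\otimes V}$ is $\mt_X$ composed with the partial trace over $V$. To compute $F'_\mt$, one cuts a strand coloured by an object of the ideal and applies $\mt$ to the resulting endomorphism. The choice of strand does not matter \cite[Thm.\,3.3]{DGGPR}.

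Components of a surgery link are called red. They are evaluated using the coend $\Q^*$, whose structure maps $X^\vee\otimes X\to\Q^*$ send $\varphi\otimes x$ to $\varphi(-\cdot x)$, and its integral $\Lambda\in\Q^*$. One cuts the $a$-th red component so that its ends form an incoming pair $X_a^\vee\otimes X_a$, factors the resulting dinatural transformation through $\Q^*$, and inserts $\Lambda$. A coupon $z\in Z$ on a red component means that $\Lambda(z\,\cdot)$ is inserted instead.

Let $\Delta_\pm$ be the values of the $\pm1$-framed red unknots, and let $D^2=\Delta_+\Delta_-$. If $M$ has a surgery link $L$ with $\ell$ components and signature $\sigma$, then
\[
L'_\mt(M,T)=D^{-1-\ell}(\Delta_+/D)^{-\sigma}F'_\mt(L\cup T)
\]
is an invariant of $M$ with the embedded graph $T$ \cite[Thm.\,3.8]{DGGPR}. For $\mt=\tr$ and $T$ a loop coloured by the unit $\one$, it is $\Lyu(M)$. In our case $\Delta_\pm=\beta^{\mp2}$, as we confirm in Section~\ref{sec:chain}. We take $D=1$, so that the prefactor is $\beta^{2\sigma}$.

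\subsection{The quasi-Hopf algebra}

We take the following facts from \cite{FGR2}. The category $\cat$ is modular. The counit is given by $\varepsilon(\K)=1$ and $\varepsilon(\f_j^\pm)=0$, and the coproduct by
\[
\Delta(\f_j^\pm)=\f_j^\pm\otimes1+(e_0\pm ie_1)\K\otimes\f_j^\pm\ ,\quad
\Delta(\K)=\K\otimes\K-(1+(-1)^N)\,e_1\K\otimes e_1\K\ .
\]
The coassociator, the pivot and the (co)evaluation elements involve only $\K$. The coassociator acts trivially on $X\otimes Y\otimes V$ if $X$ or $Y$ is in $\cat_0$. On $\cat_0$ the pivot is $\K$ and the (co)evaluation elements are $1$. The antipode maps $\K$ to $\K^{(-1)^N}$, and $\f_j^\pm$ to $\f_j^\pm(e_0\pm(-1)^Nie_1)\K$.

Of the $R$-matrix and the monodromy $\mathsf{M}=R_{21}R$ we need only the following components, where $b\in\{0,1\}$:
\begin{align}
(e_0\otimes e_0)R&=\tfrac12(e_0\otimes e_0)\sum_{k,l=0}^1(-1)^{kl}\K^k\otimes\K^l\,\prod_j(1-2\f_j^-\K\otimes\f_j^+)\ ,\label{eq:R}\\
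(e_0\otimes e_b)\mathsf{M}&=(\K^be_0\otimes e_b)\prod_j\big(1+2(-1)^b\f_j^+\K\otimes\f_j^-\big)\big(1-2\f_j^-\K\otimes\f_j^+\big)\ .\label{eq:M}
\end{align}
The twist and the centre are
\begin{equation}\label{eq:theta}
\theta=\Gamma(1,1)+\beta^{-1}(e_1^+-e_1^-)\ ,\qquad Z=\G_{\mathrm{ev}}\oplus\C\K\Omega\oplus\C e_1^+\oplus\C e_1^-\ ,
\end{equation}
where $\G_{\mathrm{ev}}$ is the even part of $\G$. The integral, normalised as in \cite{BGR}, satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(\K\G)=0\ ,\qquad \Lambda(h)=\beta^{-2}\cdot(\text{coefficient of $\Omega$ in $h$})\quad\text{for }h\in\G\ .
\end{equation}
Finally, $P_0^\pm$ is free of rank one over $\G$ and has endomorphism algebra $\G_{\mathrm{ev}}$, and $X_1^\nu\otimes X_1^\rho\cong P_0^{\nu\rho}$.

\subsection{The three traces}

\subsubsection*{Categorical trace}
On $\cat_0$ this is the supertrace for the parity $\K$. A projective module $X$ has $\dim X=0$, since otherwise $\one$ would be a summand of the projective module $X\otimes X^\vee$. The same holds for projective $A$-modules.

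\subsubsection*{Projective ideal}
This trace was computed in \cite[Sec.\,5]{BGR1}. In the normalisation of \cite{BGR} it is
\begin{equation}\label{eq:tpr}
\mt^{\mathrm{pr}}_{P_0^\pm}(h)=\pm\tfrac12\Lambda(h)\quad(h\in\G_{\mathrm{ev}})\ ,\qquad \mt^{\mathrm{pr}}_{X_1^\pm}(\id)=\pm2^{-N-1}\ .
\end{equation}

\subsubsection*{Pullback trace}
Let $N=2$. Then $A$ is a quasi-Hopf subalgebra containing the pivot. It is unimodular, with two-sided integral $(1+\K)e_0\f_1^+\f_1^-$. By \cite[Thm.\,1.1]{BGR1}, the projective modules of a unimodular pivotal quasi-Hopf algebra carry a right modified trace with non-degenerate pairings, unique up to a scalar. Call it $\mt^A$.

Restriction to $A$ preserves tensor products, duals and pivots. Hence $\mt^\I_X:=\mt^A_{X|_A}$ is a right modified trace on $\I$; this is the pullback construction of \cite{FOG}. It is two-sided because $\cat$ is ribbon. Note that $X_1^\pm\in\I$, since $e_1A$ is a sum of two $2\times2$ matrix algebras.

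\begin{lemma}\label{lem:trace}
We have $\mt^A_P(\id)=0$, $\ \mt^A_P(\f_1^+\f_1^-)\ne0$ and $\mt^\I_{X_1^\pm}(\id)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be a simple $e_1A$-module. Then $Y\otimes Y^\vee$ is projective, four-dimensional and maps onto $\one$, so it is isomorphic to $P$. Thus $\mt^A_P(\id)=\mt^A_Y(\id)\dim Y^\vee=0$. As $\id$ and $\f_1^+\f_1^-$ span $\End_A(P)$, non-degeneracy gives the second claim.

On $X=X_1^\pm$ the operator $(\f_2^++\f_2^-)\K$ is invertible, commutes with $\f_1^\pm$ and anticommutes with $\K$. It is therefore an isomorphism of $A$-modules $X\to X\otimes X_0^-$. Since $\dim X_0^-=-1$, we get $\mt^\I_X(\id)=-\mt^\I_X(\id)$.
\end{proof}

We normalise by $\mt^A_P(\f_1^+\f_1^-)=1$, as is done in \cite{BGR}. By \eqref{eq:Pmu}, the elements $\f_2^+\f_2^-$ and $\alpha_{jl}$ act on $P_\mu$ as $\f_1^+\f_1^-$ times $\det\mu$ and $\mu_{jl}$, respectively, and $\Omega$ acts as zero. Hence
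\begin{equation}\label{eq:tI}
\mt^\I_{P_\mu}:\quad 1\mapsto0\ ,\quad w_1\mapsto2\ ,\quad w_2\mapsto2\det\mu\ ,\quad\alpha_{jl}\mapsto\mu_{jl}\ ,\quad\Omega\mapsto0\ .
\end{equation}

\section{Computation of the link invariants}\label{sec:links}

We first evaluate tangles coloured in $\cat_0$, for any $N$, and then deduce Theorem~\ref{thm:link}.

With $\K$ as parity, $\cat_0$ is the category of $\G$-supermodules, and its tensor product and dualities are those of $\SVect$. Let $\tau$ be the signed flip of $\SVect$. Then \eqref{eq:R} says that the braiding is
\begin{equation}\label{eq:braiding}
c_{X,Y}=\tau\circ\exp\Big(2\sum_j\f^+_{j,Y}\f^-_{j,X}\Big)\ .
\end{equation}
Here the second subscript names the tensor factor acted on, with Koszul signs. Thus $\f^-_{j,X}=\f_j^-\otimes1$ and $\f^+_{j,Y}=\K\otimes\f_j^+$.

\begin{lemma}\label{lem:linking}
Consider a framed oriented link with linking matrix $B$, coloured in $\cat_0$, with some components cut open. Its value is obtained by evaluating the same diagram in $\SVect$ after inserting
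\[
E_B=\exp\Big(2\sum_j\sum_{a,b}B_{ab}\,\f^+_{j,a}\f^-_{j,b}\Big)\ ,
\]
where $\f^\pm_{j,a}$ acts at a chosen point of the $a$-th component.
\end{lemma}

\begin{proof}
Use the blackboard framing, and let both strands point upwards at each crossing. By \eqref{eq:braiding}, a crossing of sign $\pm$ in which $b$ passes over $a$ is a flip together with $\exp(\pm2\sum_j\f^+_{j,a}\f^-_{j,b})$. In $\SVect$ operators slide along strands, so all of them can be moved to the chosen points. The $\f$'s anticommute, so the exponents commute and add up. The signed number of crossings of $b$ over $a$ is $B_{ab}$.
\end{proof}

\begin{corollary}\label{cor:cut}
Let a link be coloured by $X,U_1,\dots,U_k\in\cat_0$, and let the component coloured $X$ have framing $r$. Cutting this component gives the endomorphism $\Gamma(1,r)\prod_a\dim U_a$ of $X$.
\end{corollary}

\begin{proof}
In $\SVect$ the diagram can be unknotted and unlinked, and each closed component becomes a supertrace. Monomials of positive degree in $\G$ are nilpotent and have supertrace zero. So the only part of $E_B$ that contributes is $\exp(r\sum_jw_j)=\Gamma(1,r)$, acting on $X$.
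\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Indecomposability and the composition factors are inherited from the $A$-module $P$. The numbers $\mt^\I_{P_\mu}(\alpha_{jl})=\mu_{jl}$ depend only on the isomorphism class of $P_\mu$, so this class determines $\mu$.

Both sides of the formula are additive in each $U_a$ under direct sums. We may thus assume that each $U_a$ lies in $\cat_0$ or equals $X_1^\pm$. If some $U_a$ is $X_1^\pm$, cut that component. By Schur's lemma the invariant is a multiple of $\mt^\I_{X_1^\pm}(\id)=0$, and $\dim U_a=0$ as well. Otherwise apply Corollary~\ref{cor:cut}. By \eqref{eq:tI}, the trace of $\Gamma(1,r)=(e_0+rw_1)(e_0+rw_2)$ on $P_\mu$ is $2r(1+\det\mu)$.
\end{proof}

\section{Computation of the lens space invariants}\label{sec:lens}

We determine the effect of one clasp and one twist on $\Gamma$ and $u$, and then run along the chain.

\subsection{Clasps and twists}

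For $z\in Z$ put $\cT(z)=\theta z$. Let $\cS(z)\in Z$ be the natural endomorphism given by a strand encircled by a $0$-framed red meridian with coupon $z$ and linking number $+1$. These are the generators of Lyubashenko's projective $SL(2,\mathbb{Z})$-action. We use only his relations, valid for any modular category (\cite{Ly1}; see \cite[Sec.\,5]{FGR1} for the transport to the centre): up to non-zero scalars, $\cS^2$ is the antipode and $(\cS\cT)^3$ is $\cS^2$.

In our case the antipode is the identity on $Z$. Indeed, it sends $e_0\f\f'$ to $e_0\f'\K\f\K=e_0\f\f'$ for any two generators $\f,\f'$, so it fixes $\G_{\mathrm{ev}}$ and $\K\Omega$. It also fixes $e_1$ and $e_1\theta$, which span $e_1Z$. Therefore
\begin{equation}\label{eq:scalars}
\cS^2\text{ and }(\cS\cT)^3\text{ are scalars.}
\end{equation}

\begin{lemma}\label{lem:ST}
With $\bar x\in\{0,1\}$ the parity of $x$, we have
\begin{align*}
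\cT\,\Gamma(x,y)&=\Gamma(x,x+y)\ ,&\cS\,\Gamma(x,y)&=\beta^{-2}\,\Gamma(y,-x)\ ,\\
\cT\,u(x,y)&=\beta^{-\bar x}u(x,x+y)\ ,&\cS\,u(x,y)&=u(y,-x)\ .
\end{align*}
\end{lemma}

\begin{proof}
The formulas for $\cT$ are immediate from \eqref{eq:theta} and $w_j^2=0$.

Let $z\in e_0Z$. Then only colours in $\cat_0$ contribute to the meridian, and all associators are trivial. Hence
\[
\cS(z)=(\Lambda\otimes\id)\big((z\otimes1)\,\mathsf{M}\big)\ ,
\]
which we evaluate with \eqref{eq:M} and \eqref{eq:Lambda}.

First take $z=\Gamma(x,y)$. It contains $\f_j^+$ and $\f_j^-$ only as a pair, and $\Lambda$ requires both. So of the $j$-th factor in \eqref{eq:M} only $1$ and the product of the two non-constant terms contribute. For $b=1$ the first leg then lies in $\K\G$, where $\Lambda$ vanishes. For $b=0$ the two retained terms are $1-w_j\otimes w_j$. In
\[
\big((x+yw_j)\otimes1\big)(1-w_j\otimes w_j)\ ,
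\]
the coefficient of $w_j$ in the first leg is $y-xw_j$. This gives $\cS\,\Gamma(x,y)=\beta^{-2}\Gamma(y,-x)$.

Next take $z=u(0,1)=\beta^2\K\Omega$. It annihilates every $\f$, so only the term $\K^be_0\otimes e_b$ contributes. Thus
\[
\cS\,u(0,1)=\beta^2\Lambda(\K\Omega)\,e_0+\beta^2\Lambda(\Omega)\,e_1=u(1,0)\ .
\]

The scalars in \eqref{eq:scalars} can now be read off from $\Gamma(1,0)$. We have $\Gamma(-1,0)=\beta^4\,\Gamma(1,0)$, and so
\[
\cS^2=\beta^{-4}\beta^4=1\ ,\qquad(\cS\cT)^3=\beta^{-6}\beta^4=\beta^{-2}\ .
\]
The first relation gives $\cS\,u(1,0)=u(0,1)$. Together they give $\cS\cT\cS=\beta^{-2}\cT^{-1}\cS\cT^{-1}$. Applied to $u(0,1)$, this reads $\beta^{-1}\cS\,u(1,1)=\beta^{-1}u(1,1)$.
\end{proof}

\subsection{The chain}\label{sec:chain}

The counit vanishes on every $w_j$ and every $u(x,y)$. Since $1=\Gamma(1,0)+u(1,0)$, Lemma~\ref{lem:ST} confirms that
\[
\Delta_\pm=\varepsilon\big(\cS\cT^{\pm1}(1)\big)=\beta^{-2}(\pm1)^N=\beta^{\mp2}\ .
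\]

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
The recursion for the $p_i$ shows that $p_i/p_{i-1}=[a_i;\dots,a_1]$ and that consecutive $p_i$ are coprime. Hence $p_1,\dots,p_n$ are positive and $(p_n,p_{n-1})=(p,q)$. The leading principal minors of the tridiagonal linking matrix obey the same recursion, so they are the $p_i$. The matrix is thus positive definite, and $\sigma=n$.

Orient the red components so that all clasps are positive. The first unknot is a meridian of the second and acts on it as the coupon $\cS\cT^{a_1}(1)$. The second then acts on the third in the same way, and so on up to the loop coloured $X$. Therefore
\[
L'_\mt(\Lens(z,X))=\mt_X\big(z\cdot\beta^{2n}\,\cS\cT^{a_n}\cdots\cS\cT^{a_1}(1)\big)\ .
\]
By Lemma~\ref{lem:ST}, the operator $\cS\cT^a$ changes the argument $(x,y)$ of $\Gamma$ and of $u$ to $(ax+y,-x)$. It does so with a factor $\beta^{-2}$ for $\Gamma$, and a factor $\beta^{-a\bar x}$ for $u$. The $i$-th step thus takes $(p_{i-1},-p_{i-2})$ to $(p_i,-p_{i-1})$. Starting from $1=\Gamma(1,0)+u(1,0)$ we reach
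\[
\beta^{2n}\,\cS\cT^{a_n}\cdots\cS\cT^{a_1}(1)=\Gamma(p,-q)+\beta^mu(p,q)\ .
\]
This proves \eqref{eq:zeta}. It remains to substitute the three traces.

\smallskip\noindent\emph{Categorical trace.} For $X=\one$ and $z=1$ we obtain $\varepsilon(\zeta)=p^N$.

\smallskip\noindent\emph{Projective ideal.} We use \eqref{eq:tpr}. The coefficient of $\Omega$ in $z_s\Gamma(p,-q)$ is
\[
2^{-|s|}p^{|s|}(-q)^{N-|s|}\ ,
\]
and $(-1)^N\beta^{-2}=\beta^2$. This gives the first summand of the first formula. The element $u(p,q)$ acts non-trivially on $P_0^\pm$ only if $p$ is even. It then acts as $\pm\beta^2\Omega$, which has trace $\frac12$ and is killed by $z_s$ for $s\neq0$. This gives the second summand. The second formula follows from $\K\Omega\,\zeta=p^N\K\Omega$. For the third, $\Gamma$ acts on $X_1^\pm$ as zero, while $u(0,1)$, $u(1,0)$, $u(1,1)$ act as $0$, $1$, $\pm1$.

\smallskip\noindent\emph{Pullback trace.} Both $\Omega$ and $e_1$ annihilate $P_\mu$, so $\zeta$ acts as $p^2-pq(w_1+w_2)$. Products of two quadratic monomials annihilate $P_\mu$ as well, and the table follows from \eqref{eq:tI}.
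\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Sec.\,7]{BGR} the coupons are scaled as $\phi_{P_0^+}=2^{2N}u(0,1)$ and $\phi_{X_1^\pm}=\pm2^{N+1}e_1^\pm$. The answer is expressed through the recursion
\[
c_i^0=2^{-N}(c_{i-1}^+-c_{i-1}^-)\ ,\qquad c_i^\pm=\tfrac12(\pm\beta^{-1})^{a_i}\big(c_{i-1}^++c_{i-1}^-\pm2^Nc_{i-1}^0\big)\ ,
\]
with $c_0^0=1$, $c_0^\pm=0$ and $a_{n+1}=0$. By Lemma~\ref{lem:ST}, this recursion says that
\[
v_i=c_i^0\,u(0,1)+2^{1-N}(c_i^+e_1^+-c_i^-e_1^-)
\]
satisfies $v_i=\cT^{a_i}\cS\,v_{i-1}$. Hence $\beta^{2n}v_{n+1}=\beta^mu(p,q)$, and part (2) of Theorem~\ref{thm:lens} agrees with the theorem in \cite[Sec.\,7.4]{BGR}. In particular $c=\beta^{2n}c^0_{n+1}$. (The summary in \cite[Sec.\,3.4]{BGR} lets the sign $\pm$ multiply this term too. We follow the version proved there in Section~7.4.)
\end{remark}

\section{Further consequences}\label{sec:further}

The same formulas give the remaining link invariants of \cite{BGR}, and Lyubashenko's invariant of every three-manifold.

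\subsection{Links and the two canonical ideals}

For the categorical trace, the proof of Theorem~\ref{thm:link} shows that the invariant of any link is the product of the dimensions of its colours. It therefore sees only composition factors, and cannot detect $\mu$.

For the projective ideal, Corollary~\ref{cor:cut} and \eqref{eq:tpr} give $\frac\nu2\beta^{-2}r^N\prod_a\dim U_a$ for a link with an $r$-framed component coloured $P_0^\nu$ and all other colours $U_a\in\cat_0$. This covers the $(2,r)$-torus knot, that is, the closure of $c_{X,X}^{\,r}$ for odd $r$.

The $a$-framed unknot coloured $X_1^\nu$ has invariant $\nu2^{-N-1}(\nu\beta^{-1})^a$. By \eqref{eq:M}, adding a meridian coloured $U\in\cat_0$ multiplies this by the supertrace of $\K$, which is $\dim_\C U$. For the Hopf link with colours $X_1^\nu,X_1^\rho$ and framings $a,b$, write the double braiding as $\theta_{X_1^\nu\otimes X_1^\rho}(\theta^{-1}\otimes\theta^{-1})$. As $\mt^{\mathrm{pr}}_{P_0^{\nu\rho}}(\theta)=\frac12\nu\rho\beta^{-2}$, the invariant is $\frac12(\nu\beta^{-1})^a(\rho\beta^{-1})^b$.

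Finally, let $X=X_1^\nu$, so that $\End(X\otimes X)=\G_{\mathrm{ev}}$. In this commutative local algebra, $c_{X,X}^2=\beta^2\Gamma(1,1)$ forces $c_{X,X}=\pm\beta\,\Gamma(1,\frac12)$. For odd $r$ we get
\[
\mt^{\mathrm{pr}}_{X\otimes X}(c_{X,X}^{\,r})=\pm\tfrac12\beta^r\Lambda\big(\Gamma(1,\tfrac r2)\big)=\pm2^{-N-1}r^N\beta^{r-2}\ .
\]
For $r=1$ the knot is the $1$-framed unknot, so the sign is $+$. This completes \cite[Table~1]{BGR}. The two torus knot entries for the projective ideal were obtained there by interpolating computer output.

\subsection{Arbitrary three-manifolds}\label{sec:all}

The following was conjectured in \cite{BGR}. We are not aware of an earlier proof.

\begin{theorem}
We have $\Lyu(M)=|H_1(M)|^N$ if $H_1(M)$ is finite, and $\Lyu(M)=0$ otherwise.
\end{theorem}

\begin{proof}
Take a surgery link with $\ell$ components and linking matrix $B$, and write $\Lambda=\Lambda(e_0\,\cdot)+\Lambda(e_1\,\cdot)$ on each component. The summand $(e_1\Q)^*$ of the coend is $\bigoplus_XX^\vee\otimes X$, with $X=X_1^\pm$. For these $X$, a composite $\one\to X^\vee\otimes X\to\one$ is a multiple of $\dim X=0$. So every term involving $\Lambda(e_1\,\cdot)$ vanishes.

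We may therefore colour the cut link by objects $X_a\in\cat_0$. By Lemma~\ref{lem:linking} it evaluates to $(\bigotimes_a\ev_{X_a})\circ E_B$. Expand $E_B$ into products $h_1\cdots h_\ell$, with $h_a$ a monomial in the $\f^\pm_{j,a}$. Koszul signs only insert powers of $\K$, so terms in which some $h_a$ is odd are killed by $\Lambda$. The other terms carry no signs and give $\prod_a\Lambda(h_a)$.

For each $j$, the coefficient of $\prod_a2\f^+_{j,a}\f^-_{j,a}$ in
\[
\exp\Big(2\sum_{a,b}B_{ab}\f^+_{j,a}\f^-_{j,b}\Big)=\prod_a\Big(1+2\f^+_{j,a}\sum_bB_{ab}\f^-_{j,b}\Big)
\]
is $\det B$. Hence
\[
\Lyu(M)=\beta^{2\sigma-2\ell}(\det B)^N\ .
\]
The matrix $B$ presents $H_1(M)$, so this is zero if $H_1(M)$ is infinite. Otherwise let $B$ have $k$ negative eigenvalues. Then $\beta^{2\sigma-2\ell}=\beta^{-4k}=(-1)^{kN}$ and $\det B=(-1)^k|H_1(M)|$.
\end{proof}

\end{document}
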